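\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}{|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak}

\newtheorem{theo}{Theorem}
\newtheorem{remark}[theo]{Remark}
\newtheorem{lemme}[theo]{Lemma}

\title{Gaussian fluctuations of the residual process for randomly deformed media in arbitrary dimension}
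\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for a linear elliptic equation whose coefficient is a periodic or stationary matrix composed with a random diffeomorphism. Legoll and Thomines proved that, in dimension one and under independence assumptions, the residual process is asymptotically Gaussian.

We prove a central limit theorem in every dimension, on bounded $C^{1,1}$ domains. The maximal correlation between distant regions is assumed to tend to zero, but no rate is required. We also describe the fluctuations pathwise, with an error of order $\sqrt\eps$ on the fluctuation scale. These results appear to be new even when the diffeomorphism is the identity and the range of dependence is finite. The proof starts from qualitative homogenization and uses neither functional inequalities nor large-scale regularity.
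\end{abstract}

\section{Introduction}

The solution of an elliptic equation with random, rapidly oscillating coefficients converges to the solution $u_\star$ of a deterministic equation. This is a law of large numbers, and the present article is about the corresponding central limit theorem. We consider
\begin{equation}\label{eq:pb}
-\Div\left[A\left(\phi^{-1}\left(\frac x\eps,\omega\right),\omega\right)\nabla u^\eps\right]=f\ \text{ in }\cD,\qquad u^\eps=0\ \text{ on }\partial\cD,
\end{equation}
where $\cD\subset\RR^d$ is bounded, $A$ is a stationary matrix and $\phi$ is a random diffeomorphism with stationary gradient. This model is due to Blanc, Le Bris and Lions~\cite{BLL1,BLL2}. For periodic $A$ it describes a randomly deformed periodic material, and for $\phi=\Id$ it is classical stochastic homogenization.

When $d=1$, the residual $u^\eps-u_\star$ can be computed explicitly. For $\phi=\Id$, its limiting law was found in~\cite{BP} for short-range correlations and in~\cite{BGMP} for long-range ones. For periodic $A$ and random $\phi$, Legoll and Thomines~\cite[Theorem~2]{LT} proved that $(u^\eps-u_\star)/\sqrt\eps$ converges to a Gaussian process, provided two sequences of cell integrals are i.i.d. We know of no counterpart of their theorem for $d\ge2$.

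For $d\ge2$ and $\phi=\Id$, the available results are of two kinds. The first rely on a product or Gaussian structure of the probability space. Gu and Mourrat~\cite{GM} obtained the scaling limit of the solution for i.i.d.\ conductances on $\ZZ^d$. Duerinckx, Gloria and Otto~\cite{DGO1} showed that it is governed pathwise by one stationary field, the homogenization commutator. This theory was extended to Gaussian coefficients on $\RR^d$ in~\cite{DGO2,DO,DFG}, and to Dirichlet eigenvalues for Gaussian coefficients in~\cite{D}. Results of the second kind use no such structure. Under a finite range of dependence, Armstrong, Kuusi and Mourrat~\cite{AKM} and Gloria and Otto~\cite{GO} identified the scaling limit of the corrector and of its commutator, and optimal corrector bounds under more general mixing conditions are in~\cite{AK}. These results do not give the fluctuations of $u^\eps$, because the error in its two-scale expansion is not negligible on the scale $\eps^{d/2}$. A pathwise theory for solutions under a finite range of dependence was announced in~\cite[Section~1.3]{DGO1}, but we have not found it in print.

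\medskip

Our main result (Theorem~\ref{th:clt}) extends the theorem of Legoll and Thomines to all dimensions. Independence is replaced by the assumption that the maximal correlation between distant regions tends to zero, however slowly. We also obtain the pathwise description of the fluctuations up to the boundary, with a rate that does not depend on the speed of mixing (Theorem~\ref{th:path}). An elementary argument shows that in dimension one the second independence assumption of~\cite{LT} can be dropped, and the first weakened (Theorem~\ref{th:1d}).

The proof adds to the equation a mass term that acts only on averages over cubes of side $r$. When $r$ is doubled, the commutator changes by a sum of \emph{products} of two such averages. Each factor is small, by qualitative homogenization, so the product fluctuates less than its factors. Iterating this observation gives all our estimates.

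Several ingredients come from earlier work. The commutator is that of~\cite{DGO1}. Propagating fluctuation bounds through the scales by means of local approximations is the strategy of~\cite{AKM,GO}. Penalizing block averages is a standard device of the block spin renormalization group (see e.g.~\cite{GK}), and is related to the numerical method of~\cite{MP}. Our treatment of sums without mixing rates follows Bradley~\cite{Br1} and Bryc and Smole\'nski~\cite{BS}.

\medskip

Section~\ref{sec:setting} describes the setting and Section~\ref{sec:main} states the results. They are proved in Section~\ref{sec:asymp}, using lemmas whose proofs are gathered in Section~\ref{sec:tech}.

\section{Randomly deformed media}\label{sec:setting}

Let $\ZZ^d$ act ergodically on a probability space $(\Omega,\PP)$ by measure preserving maps $\tau_k$. A field $F$ is \emph{stationary} if $F(x+k,\omega)=F(x,\tau_k\omega)$ for all $k\in\ZZ^d$. We omit $\omega$ from now on. We write $Q=(0,1)^d$, $X^\circ=X-\EE X$, and $\|X\|_p$ for the norm in $L^p(\Omega)$.

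\subsection{Mathematical setting and homogenization result}

We assume that $A$ is stationary, that $\phi$ is almost surely a $C^1$ diffeomorphism of $\RR^d$ with stationary gradient, and that, for positive deterministic constants,
\begin{equation}\label{eq:hyp}
A\xi\cdot\xi\ge a_-|\xi|^2,\qquad |A|\le a^+,\qquad \det\nabla\phi\ge\nu,\qquad|\nabla\phi|\le M.
\end{equation}
Thus $\phi$ and $\phi^{-1}$ are uniformly Lipschitz. The matrix $A$ need not be symmetric or continuous, and nothing is assumed about $\phi(0)$. We set $\alpha=\EE\int_Q\nabla\phi$. By~\cite{BLL1,BLL2}, $u^\eps$ converges almost surely to the solution $u_\star\in H^1_0(\cD)$ of $-\Div(A^\star\nabla u_\star)=f$, where $A^\star$ is constant and deterministic. We denote by $v_g\in H^1_0(\cD)$ the solution of $-\Div((A^\star)^T\nabla v_g)=g$.

We use the following classical facts~\cite{JKO} on a stationary, uniformly elliptic and bounded field $a$, with homogenized matrix $A^\star$. There are correctors $\chi^i$ such that $\Div[a(e_i+\nabla\chi^i)]=0$ and $\nabla\chi^i$ is a limit in $L^2(\Omega\times Q)$ of gradients of square integrable stationary functions. We have $A^\star e_i=\EE\int_Qa(e_i+\nabla\chi^i)$, and $a^T$ homogenizes to $(A^\star)^T$. Finally, almost surely,
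\begin{equation}\label{eq:Hconv}
v^\eps\rightharpoonup v\text{ in }H^1(Q)\ \text{ and }\ \Div[a(\cdot/\eps)\nabla v^\eps]=0\quad\Longrightarrow\quad a(\cdot/\eps)\nabla v^\eps\rightharpoonup A^\star\nabla v\text{ in }L^2(Q).
\end{equation}

\subsection{The mixing assumption}

For $S\subset\RR^d$ open, let $\cG(S)$ be the completed $\sigma$-field generated by the restrictions of $A$ and $\nabla\phi$ to $S$. Let $\varrho(\mathcal A,\mathcal B)$ be the supremum of the correlations between square integrable variables that are measurable with respect to $\mathcal A$ and $\mathcal B$ respectively. We assume that
\begin{equation}\label{eq:mix}
\varrho^*(R):=\sup\big\{\varrho(\cG(S),\cG(S')):\ \dist(S,S')\ge R\big\}\longrightarrow0\quad\text{as }R\to\infty .
\end{equation}
This is the $\rho^*$-mixing condition; see~\cite{Br2} for its relation to strong mixing. It holds when the range of dependence is finite. It also holds when $A$ and $\nabla\phi$ are finite-range functions of a stationary Gaussian field on $\ZZ^d$ with continuous positive spectral density~\cite{Ro}. The covariance of such a field need not be summable.

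If $d=1$, the displacement $\phi(y)-\alpha y$ typically behaves like a random walk. In higher dimensions a mixing gradient field is much more rigid. The next lemma is proved in Section~\ref{sec:p-struct}.

\begin{lemme}\label{lem:struct}
Let $d\ge2$ and assume~\eqref{eq:hyp} and~\eqref{eq:mix}. Then $\alpha$ is invertible and
\[
\phi(y)=\alpha y+\theta(y)+Z,
\]
where $Z$ is a random vector, $\theta$ is stationary, $\EE\theta(0)=0$, and $\sup_Q|\theta|$ has moments of all orders.
\end{lemme}

We set $\Phi=\phi-Z$ and $a=A\circ\Phi^{-1}$, so that $A(\phi^{-1}(x))=a(x-Z)$. The field $a$ is stationary with respect to the lattice $\alpha\ZZ^d$, and its homogenized matrix is $A^\star$. Its \emph{commutator} is the matrix field $\Xi$ defined by
\[
\Xi e_i=(a-A^\star)(e_i+\nabla\chi^i).
\]

\section{Main results}\label{sec:main}

\subsection{Residual process in dimension $d\ge2$}

For a deterministic $z\in\RR^d$, let $u^{\eps,z}\in H^1_0(\cD)$ solve $-\Div[a(x/\eps-z)\nabla u^{\eps,z}]=f$, and let $\overline u^\eps_z=\EE u^{\eps,z}$. Thus $u^\eps=u^{\eps,Z}$. If $Z$ is deterministic, as when $\phi(y)-\alpha y$ is itself stationary, then $\overline u^\eps_Z$ is simply $\EE u^\eps$.

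Let $(\lambda_k,g_k)$ be the normalized Dirichlet eigenpairs of $-\Delta$ in $\cD$. For $s\in\RR$, we denote by $H^s$ the space with norm $\|u\|_{H^s}^2=\sum_k\lambda_k^s\la u,g_k\ra^2$.

\begin{theo}\label{th:clt}
Let $d\ge2$, let $\cD$ be a bounded $C^{1,1}$ domain and $f\in L^2(\cD)$. Assume~\eqref{eq:hyp} and~\eqref{eq:mix}. There is a nonnegative quadratic form $\sQ$ on $\RR^{d\times d}$ such that
\begin{equation}\label{eq:Q}
\lim_{\eps\to0}\eps^{-d}\Var\int G:\Xi(\cdot/\eps)=\int\sQ(G)\qquad\text{for all }G\in C_c^\infty(\RR^d;\RR^{d\times d}).
\end{equation}
For every $s>\frac d2-1$,
\[
\frac{u^\eps-\overline u^\eps_Z}{\eps^{d/2}}\ \underset{\eps\to0}{\overset{\mathcal L}{\longrightarrow}}\ G_0\qquad\text{in }H^{-s},
\]
where $G_0$ is the centered Gaussian field such that $\displaystyle\Var\la G_0,g\ra=\int_\cD\sQ(\nabla v_g\otimes\nabla u_\star)$ for $g\in H^s$.
\end{theo}

Formally, $G_0$ solves $-\Div(A^\star\nabla G_0)=\Div(\Gamma\nabla u_\star)$ with zero boundary values, where $\Gamma$ is a matrix-valued white noise of covariance $\sQ$. The next result is the pathwise version of this equation.

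\begin{theo}\label{th:path}
Under the same assumptions, for every $p<\infty$ there is $C$ such that, for all $f,g\in L^\infty(\cD)$, $z\in\RR^d$ and $\eps\in(0,1]$,
\[
\eps^{-d/2}\left\|\int_\cD g\,(u^{\eps,z}-\overline u^\eps_z)+\int_\cD\nabla v_g\cdot\Xi^\circ\!\left(\frac x\eps-z\right)\nabla u_\star\right\|_p\le C\sqrt\eps\,\|f\|_{L^\infty}\|g\|_{L^\infty}.
\]
\end{theo}

\begin{remark}
For $d\ge2$ one cannot in general center at $u_\star$. Already for periodic coefficients, $u^\eps-u_\star$ contains a boundary term of order $\eps$ that depends on the position of the microstructure relative to $\partial\cD$, see~\cite{MV}. This is also why $Z$ appears in the centering.

The range $s>d/2-1$ corresponds to the regularity of the Gaussian free field. The rate $\sqrt\eps$ is the relative size of the fluctuations of a boundary layer of width $\eps$. We expect it to be sharp, but do not prove this. On the whole space and for Gaussian coefficients, \cite{DGO2,DFG} obtain better rates and treat strongly correlated fields; those results are not contained in ours.
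\end{remark}

\subsection{Residual process in dimension one}

Let $d=1$ and $\cD=(0,1)$. Set $\psi=1/A-1/A^\star$ and $Y_k=\int_k^{k+1}\psi\phi'$. The coefficient $A^\star$ is characterized by $\EE Y_0=0$. We write $W$ for a standard Brownian motion.

\begin{theo}\label{th:1d}
Let $f\in L^2(0,1)$ and assume~\eqref{eq:hyp}. Suppose that, for some $\sigma\ge0$, the process $t\mapsto n^{-1/2}\sum_{0\le k<nt}Y_k$ converges in law to $\sigma W$, locally uniformly. This holds if the $Y_k$ are independent, and also under~\eqref{eq:mix}. Then, in $C^0([0,1])$,
\[
\frac{u^\eps(x)-u_\star(x)}{\sqrt\eps}\ \underset{\eps\to0}{\overset{\mathcal L}{\longrightarrow}}\ \frac\sigma{\sqrt\alpha}\int_0^1\big(\mathbf 1_{[0,x]}(t)-x\big)\,m(t)\,dW_t,
\]
where $m$ is the primitive of $-f$ with zero mean on $(0,1)$.
\end{theo}

This contains~\cite[Theorem~2]{LT}, where both the $Y_k$ and the variables $\int_k^{k+1}\phi'$ are assumed to be i.i.d.

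\section{Asymptotic behavior of the residual}\label{sec:asymp}

Until Section~\ref{sec:1d} we take $d\ge2$. Replacing $\phi$, $A$, $\cD$, $f$ by $\alpha^{-1}\phi$, $\alpha^{-1}A\alpha^{-T}$, $\alpha^{-1}\cD$, $f(\alpha\,\cdot)$, we may assume that $\alpha=\Id$. The Laplacian defining $H^s$ becomes another constant coefficient operator, which makes no difference below.

The letters $r$ and $\ell$ denote powers of two, at least $1$ unless stated otherwise, and sums over $r$ are dyadic. We denote by $\cC_r$ the set of cubes $rn+[0,r)^d$, $n\in\ZZ^d$. For $q\in\cC_r$, $x_q$ is its center and $(w)_q$ is the average of $w$ over $q$. The function $P_rw$ equals $(w)_q$ on each $q\in\cC_r$. We set $B(x,t)=x+(-t,t)^d$ and $\la u,v\ra=\int u\cdot v$.

We always take $p\ge2$. The constants $C,c>0$ may depend on $\cD$, on the law of $(A,\nabla\phi)$ and on exponents such as $p$ and $\delta$. They do not depend on $\eps$, on the scales or on base points.

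\subsection{Sums of almost local random variables}

Let $\cF(x,t)$ be the $\sigma$-field generated by the restrictions of $A$ and $\theta$ to $B(x,t)$. The two lemmas of this section are proved in Sections~\ref{sec:p-struct} and~\ref{sec:p-sums}.

\begin{lemme}\label{lem:fields}
(i) There is a function $\varrho^\sharp(R)\to0$ with the following property. If $x_1,\dots,x_J$ are distinct points of a lattice $x_0+n\ZZ^d$ with $n\ge2t+R$, then for every set of indices $I$,
\[
\varrho\Big(\bigvee_{i\in I}\cF(x_i,t),\bigvee_{i\notin I}\cF(x_i,t)\Big)\le\varrho^\sharp(R).
\]
(ii) For $t\ge1$ there is an event $\Omega_{x,t}\in\cF(x,2t)$ on which $a|_{B(x,t)}$ is $\cF(x,2t)$-measurable, and $\PP(\Omega_{x,t}^c)\le C_Kt^{-K}$ for every $K$.
\end{lemme}

We measure the fluctuations and the locality of a random variable together, by the seminorm
\[
N^p_{x,r}(X)=\|X^\circ\|_p+\sup_{t\ge r}\Big(\frac tr\Big)^{d}\big\|X-\EE[X\,|\,\cF(x,t)]\big\|_p .
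\]
We write $N^p_q=N^p_{x_q,r}$ for $q\in\cC_r$. The seminorms $N^p_{x,r}$ and $N^p_{x,2r}$ are equivalent. Conditional expectation is the best approximation in $L^p$ up to a factor $2$. Hence, writing $XY-X_tY_t=(X-X_t)Y+X_t(Y-Y_t)$ for conditional expectations $X_t,Y_t$, we get for all $\kappa_1,\kappa_2\ge0$
\begin{equation}\label{eq:prod}
N^p(XY)\le C\Big[\kappa_1N^p(Y)+\kappa_2N^p(X)+\big\|(|X|-\kappa_1)_+\big\|_{2p}N^{2p}(Y)+\big\|(|Y|-\kappa_2)_+\big\|_{2p}N^{2p}(X)\Big].
\end{equation}

\begin{lemme}\label{lem:sums}
For random variables $(X_q)_{q\in\cC_r}$ and $\ell\ge r$,
\begin{align}
\Big\|\sum_qX_q^\circ\Big\|_p^2&\le C\sum_qN^p_q(X_q)^2,\label{eq:sum1}\\
N^p_{x,\ell}\Big(\sum_qX_q\Big)^2&\le C\sum_q\Big(1+\frac{|x_q-x|}\ell\Big)^{2d}N^p_q(X_q)^2.\label{eq:sum2}
\end{align}
Suppose now that the $X_q$ are random vectors, stationary under the shifts in $r\ZZ^d$, with $N^4_q(X_q)<\infty$. Then there is a quadratic form $\Sigma\ge0$ such that, for every compactly supported Riemann integrable $G$, the variable $\eps^{d/2}\sum_qG(\eps x_q)\cdot X_q^\circ$ converges in law and in variance to $\mathcal N(0,\int\Sigma(G))$.
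\end{lemme}

\subsection{Representation formulas}

Let $U=\eps^{-1}\cD-z$, and let $L\simeq1/\eps$ be the smallest power of two that is at least $\max(2,\operatorname{diam}U)$. We work in a domain $V$ that is either $U$ or $\RR^d$. When $V=U$, we only consider scales $r\le L$, and all functions and fields are extended by zero outside $U$. We set
\[
\cM_r=r^{-2}P_r,\qquad\text{except that }\cM_L=0\text{ when }V=U.
\]
Let $b=a-A^\star$. For a deterministic vector field $F$, we define $w=w_r[F]$ and $T_rF$ by
\begin{equation}\label{eq:defT}
-\Div(a\nabla w)+\cM_rw=\Div(bF)\text{ in }V,\qquad w=0\text{ on }\partial V,\qquad T_rF=b\,(F+\nabla w).
\end{equation}
A superscript indicates the domain when necessary. The objects built from $a^T$ are denoted by $w_r^*$ and $T_r^*$, and all statements below apply to them as well. Testing the equations for $w_r[F]$ and $w_r^*[H]$ against each other gives $\la H,T_rF\ra=\la T_r^*H,F\ra$.

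Let $\mu>0$ be the constant of Lemma~\ref{lem:basic} below, and let $\gamma_{x,r}(y)=e^{-\mu|y-x|/r}$. Let $|F|_{y,r}$ be the supremum of $|F|$ on $B(y,r)$, plus $r^{3/4}$ times the larger of the $C^{3/4}$ seminorms of $F$ on $B(y,r)\cap U$ and on $B(y,r)\setminus\overline U$. We define
\[
[F]_{x,r}^2=r^{-d}\int\gamma_{x,r}^3|F|^2,\qquad\{F\}_{x,r}=\sup_y\gamma_{x,r}(y)\,|F|_{y,r},
\]
so that $[F]_{x,r}\le C\{F\}_{x,r}$. We call $H$ a \emph{test field at $(x,r)$} if $|H|_{y,r}\le\gamma_{x,r}(y)^4$ for all $y$. If in addition $\{F\}_{x,r}\le1$, we say that the pair $(F,H)$ is \emph{admissible at $(x,r)$}. For a pair admissible at $(x,\ell)$, $r<\ell$ and $q\in\cC_r$, the triangle inequality gives
\begin{equation}\label{eq:weights}
\{F\}_{x_q,2r}\le\gamma_q^{-1},\qquad\{H\}_{x_q,r}\le\gamma_q^2,\qquad\text{where }\gamma_q=\gamma_{x,\ell}(x_q).
\end{equation}
Since $\partial\cD$ is a compact Lipschitz hypersurface, we also have, for $r\le\ell$ and any fixed $c>0$,
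\begin{equation}\label{eq:count}
\sum_{q\in\cC_r}\gamma_q\,e^{-c\dist(x_q,\partial U)/r}\le C(\ell/r)^{d-1}.
\end{equation}

The following lemma is proved in Section~\ref{sec:p-basic}. Its first part gives a meaning to~\eqref{eq:defT} whenever $[F]_{x,r}<\infty$.

\begin{lemme}\label{lem:basic}
There is $\mu>0$ such that the following holds.

(i) If $|\nabla\psi|\le4\mu/r$, the solution of $-\Div(a\nabla w)+\cM_rw=\Div G+h$ in $V$ with zero boundary values satisfies
\[
\int e^{2\psi}\big(|\nabla w|^2+r^{-2}w^2\big)\le C\int e^{2\psi}\big(|G|^2+r^2h^2\big).
\]
The same is true with $A^\star$ in place of $a$.

(ii) If $r^{-d}\int\gamma_{x,r}^{-4}|H|^2\le1$, then $X=r^{-d}\la H,T_rF\ra$ satisfies
\[
|X|+\sup_{t\ge r}(t/r)^{2d}\big\|X-\EE[X\,|\,\cF(x,t)]\big\|_p\le C[F]_{x,r}\quad\text{almost surely.}
\]
In particular $N^p_{x,r}(X)\le C[F]_{x,r}$.

(iii) If $F$ vanishes outside $U$ and $r<L$, then $v=w^U_r[F]-w_r^{\RR^d}[F]$ satisfies
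\[
r^{-d}\int_{B(x,r)}\big(|\nabla v|^2+r^{-2}v^2\big)\le Ce^{-c\dist(x,\partial U)/r}[F]_{x,r}^2 .
\]

(iv) If $h$ is deterministic and $|h|\le\mathbf 1_{B(x,r)}$, there is a deterministic $\Psi$ such that $\Psi/C$ is a test field at $(x,r)$ and $r^{-1}\la h,w_r[F]\ra=\la\Psi,T_rF\ra$ for all $F$.
\end{lemme}

We first express the residual in terms of $T_L^U$. Given $f$ and $g$, set
\begin{equation}\label{eq:FH}
F(y)=\nabla u_\star(\eps(y+z)),\qquad H(y)=\nabla v_g(\eps(y+z)).
\end{equation}
Since $\cM_L=0$, we have $w_L^U[F](y)=\eps^{-1}(u^{\eps,z}-u_\star)(\eps(y+z))$, and this function solves $-\Div(A^\star\nabla w)=\Div(T^U_LF)$. Testing with the rescaled $v_g$ yields
\begin{equation}\label{eq:rep}
\int_\cD g\,(u^{\eps,z}-u_\star)=-\eps^d\la H,T^U_LF\ra .
\end{equation}

We next decompose $T_\ell$ into scales. Let $\Delta_r=T_{2r}-T_r$ for $r\ge1$ and $\Delta_{1/2}=T_1$, so that $T_\ell=\sum_{1/2\le r<\ell}\Delta_r$. For general $F,H$ and $r\ge1$, we have $\Delta_rF=b\nabla v$ with $v=w_{2r}[F]-w_r[F]$, and
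\[
-\Div(a\nabla v)+\cM_rv=(\cM_r-\cM_{2r})w_{2r}[F],\qquad-\Div(a\nabla v)+\cM_{2r}v=(\cM_r-\cM_{2r})w_r[F].
\]
Testing these equations with $w_r^*[H]$ and $w^*_{2r}[H]$ respectively, we obtain
\begin{equation}\label{eq:incr0}
\la H,\Delta_rF\ra=-\big\la(\cM_r-\cM_{2r})w_{2r}[F],w_r^*[H]\big\ra=-\big\la(\cM_r-\cM_{2r})w_r[F],w_{2r}^*[H]\big\ra.
\end{equation}
The range of $\cM_r-\cM_{2r}$ consists of functions that are constant on the cubes of $\cC_r$. Therefore
\begin{equation}\label{eq:incr}
\la H,\Delta_rF\ra=-r^d\sum_{q\in\cC_r}\zeta_q[F]\,\xi_q[H],
\end{equation}
where $\zeta_q[F]=r\big((\cM_r-\cM_{2r})w_{2r}[F]\big)_q$ and $\xi_q[H]=r^{-1}(w_r^*[H])_q$. By Lemma~\ref{lem:basic}(iv),
\begin{equation}\label{eq:factors}
\zeta_q[F]=(2r)^{-d}\la\Psi'_q,T_{2r}F\ra,\qquad\xi_q[H]=r^{-d}\la\Psi_q,T_r^*H\ra,
\end{equation}
where $\Psi'_q/C$ and $\Psi_q/C$ are test fields at $(x_q,2r)$ and $(x_q,r)$. Thus both factors in~\eqref{eq:incr} are quantities of the kind we wish to estimate.

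\subsection{Estimates scale by scale}

The following three lemmas are proved in Sections~\ref{sec:p-fluct}--\ref{sec:p-tail}.

\begin{lemme}\label{lem:main}
Let $H$ be a test field at $(x,r)$ and $X=r^{-d}\la H,T_rF\ra$. For all $p$ and $\delta>0$,
\begin{align}
N^p_{x,r}(X)&\le Cr^{-d/2+\delta}[F]_{x,r},\label{eq:fluct}\\
\|X\|_p&\le Cr^{-2/3}\{F\}_{x,r}.\label{eq:size}
\end{align}
\end{lemme}

\begin{lemme}\label{lem:twoscale}
If $(F,H)$ is admissible at $(x,\ell)$, then
\[
\Big\|\la H,T^V_\ell F\ra^\circ-\sum_i\la F_iH,T_\ell^{\RR^d}e_i\ra^\circ\Big\|_p\le C\ell^{(d-1)/2}.
\]
\end{lemme}

\begin{lemme}\label{lem:tail}
If $G$ vanishes outside $U$ and $\sup_y|G|_{y,L}\le1$, then $\big\|\la G,\Xi e_i-T_L^{\RR^d}e_i\ra\big\|_p\le CL^{(d-1)/2}$.
\end{lemme}

We record two consequences of Lemma~\ref{lem:main}. First, if $\sum_k|H_k|^2\le1$ pointwise, then
\begin{equation}\label{eq:rough}
\sum_k\big\|\la H_k,\Delta_rF\ra^\circ\big\|_p^2\le Cr^{2\delta}\|F\|_{L^2}^2\qquad(r\ge\tfrac12).
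\end{equation}
Indeed, \eqref{eq:prod}, \eqref{eq:fluct} and Lemma~\ref{lem:basic}(ii) give $N^p_q(\zeta_q[F]\xi_q[H_k])\le Cr^{-d/2+\delta}[F]_{x_q,2r}[H_k]_{x_q,r}$. We then use~\eqref{eq:sum1}, with $\sum_k[H_k]^2_{x_q,r}\le C$ and $r^d\sum_q[F]_{x_q,2r}^2\le C\|F\|_{L^2}^2$.

Second, if $(F,H)$ is admissible at $(x,\ell)$, then
\begin{equation}\label{eq:regular}
\big\|\la H,\Delta_rF\ra^\circ\big\|_p\le Cr^{-1/2}\ell^{d/2}\qquad(\tfrac12\le r<\ell).
\end{equation}
Here~\eqref{eq:prod} with $\kappa_1=\kappa_2=0$, \eqref{eq:weights} and Lemma~\ref{lem:main} give $N^p_q(\zeta_q[F]\xi_q[H])\le Cr^{-2/3-d/2+\delta}\gamma_q$, and we again use~\eqref{eq:sum1}.

For $r=\frac12$, both bounds follow from~\eqref{eq:sum1}, because Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:base}
\la H,T_1F\ra=\sum_{q\in\cC_1}\la\mathbf 1_qH,T_1F\ra,\qquad N^p_q\big(\la\mathbf 1_qH,T_1F\ra\big)\le C\|H\|_{L^2(q)}[F]_{x_q,1}.
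\end{equation}

\subsection{Proof of Theorem~\ref{th:path}}

We may assume that $\|f\|_{L^\infty}=\|g\|_{L^\infty}=1$. By the $W^{2,m}$ estimates in $C^{1,1}$ domains~\cite[Chapter~9]{GT}, $\nabla u_\star$ and $\nabla v_g$ are bounded in $C^{3/4}(\overline\cD)$. With the notation~\eqref{eq:FH}, the pair $(F/C,H/C)$ is thus admissible at $(x,L)$ for any $x\in U$. Lemma~\ref{lem:twoscale} with $V=U$ and $\ell=L$, and Lemma~\ref{lem:tail} with $G=F_iH/C$, give
\[
\big\|\la H,T_L^UF\ra^\circ-\la H,\Xi^\circ F\ra\big\|_p\le CL^{(d-1)/2}.
\]
We multiply by $\eps^{d/2}$ and use~\eqref{eq:rep}. \qed

\subsection{Proof of Theorem~\ref{th:clt}}

We set $X^{\eps,z}=\eps^{-d/2}(u^{\eps,z}-\overline u^\eps_z)$. The claim concerns $X^{\eps,Z}$.

\step{Step 1: Central limit theorem for the commutator}

Let $G\in C^{3/4}(\overline\cD;\RR^{d\times d})$ be extended by zero, and set $J_r^\eps=\eps^{d/2}\sum_i\la G(\eps\,\cdot)e_i,T_r^{\RR^d}e_i\ra^\circ$. By~\eqref{eq:regular},
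\begin{equation}\label{eq:cauchy}
\|J^\eps_L-J^\eps_r\|_2\le C_Gr^{-1/2}\qquad\text{for }r\le L.
\end{equation}
Fix $r$. By~\eqref{eq:sum1} and Lemma~\ref{lem:basic}(ii), replacing $G(\eps\,\cdot)$ by $G(\eps x_q)$ on each $q\in\cC_r$ changes $J_r^\eps$ by $o(1)$ in $L^2(\Omega)$. We apply Lemma~\ref{lem:sums} to $X_q=(\int_qT^{\RR^d}_re_i)_i$. It shows that $J_r^\eps$ converges in law and in variance to $\mathcal N(0,\int\sQ_r(G))$, for some quadratic form $\sQ_r$.

Taking $G$ constant on $\cD$ in~\eqref{eq:cauchy}, we see that $\sQ_r$ has a limit $\sQ$ as $r\to\infty$. By~\eqref{eq:cauchy} again, $J_L^\eps$ converges in law and in variance to $\mathcal N(0,\int\sQ(G))$. By Lemma~\ref{lem:tail}, so does $\eps^{-d/2}\int G:\Xi^\circ(\cdot/\eps)$. Choosing for $\cD$ a large ball proves~\eqref{eq:Q}. With Theorem~\ref{th:path}, we obtain for bounded $f$ and $g$
\begin{equation}\label{eq:fdd}
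\la X^{\eps,0},g\ra\overset{\mathcal L}{\longrightarrow}\mathcal N\Big(0,\int_\cD\sQ(\nabla v_g\otimes\nabla u_\star)\Big).
\end{equation}

\step{Step 2: Bounds in $H^{-s}$}

We use Weyl's law $\lambda_k\simeq k^{2/d}$, and the bound $\|u\|_{L^\infty}\le C\lambda^{d/4}\|u\|_{L^2}$ for $u$ in the span of the $g_k$ with $\lambda_k\le\lambda$. The latter follows from the Gaussian upper bound on the heat kernel.

Fix $\frac d2-1<s_0<s$. A dyadic spectral decomposition shows that $H^{s_0}\subset L^m(\cD)$ for some $m>d$. By the $W^{2,m}$ estimate, $g\mapsto\nabla v_g(x)$ is then bounded on $H^{s_0}$, uniformly in $x$. In other words,
\begin{equation}\label{eq:weyl}
\sup_{x\in\cD}\sum_k\lambda_k^{-s_0}|\nabla v_{g_k}(x)|^2<\infty .
\end{equation}
Let $\|X\|_{p,s}$ be the norm in $L^p(\Omega;H^{-s})$. By Minkowski's inequality, $\|X\|_{p,s}^2\le\sum_k\lambda_k^{-s}\|\la X,g_k\ra\|_p^2$.

By~\eqref{eq:rep}, $X^{\eps,z}=\sum_{1/2\le r<L}X_r$, where $\la X_r,g\ra=-\eps^{d/2}\la H,\Delta_r^UF\ra^\circ$. From~\eqref{eq:rough} and~\eqref{eq:weyl}, and from~\eqref{eq:regular} and $\sum_k\lambda_k^{-d-1}\|g_k\|_{L^\infty}^2<\infty$, we get respectively
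\begin{equation}\label{eq:twobounds}
\|X_r\|_{p,s_0}\le Cr^\delta\|f\|_{H^{-1}},\qquad\|X_r\|_{p,d+1}\le Cr^{-1/2}\|f\|_{L^\infty}.
\end{equation}
Choose $\beta>0$, independent of $p$, such that $(1-\beta)s_0+\beta(d+1)\le s$ and $\beta d/2<1-\beta$. Interpolating with $\delta=\beta/4$ gives
\[
\|X_r\|_{p,s}\le Cr^{-\beta/4}\|f\|_{H^{-1}}^{1-\beta}\|f\|_{L^\infty}^\beta .
\]
A general $f\in L^2(\cD)$ is the sum of its dyadic spectral blocks $f_j$, $j\ge0$. They satisfy $\|f_j\|_{H^{-1}}\le C2^{-j}\|f\|_{L^2}$ and $\|f_j\|_{L^\infty}\le C2^{jd/2}\|f\|_{L^2}$. Summing over $j$ and $r$, we obtain
\begin{equation}\label{eq:tight}
\|X^{\eps,z}\|_{p,s}\le C\|f\|_{L^2}.
\end{equation}
This holds for every $s>\frac d2-1$, and $H^{-s'}$ embeds compactly in $H^{-s}$ for $s'<s$. Hence $X^{\eps,0}$ is tight in $H^{-s}$. By density, \eqref{eq:tight} also extends~\eqref{eq:fdd} to all $f\in L^2(\cD)$, for $g$ in the span of the $g_k$. Thus $X^{\eps,0}$ converges in law to $G_0$.

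\step{Step 3: The random translation}

Since $Z$ is finite almost surely, it suffices to prove that, for each $R$,
\begin{equation}\label{eq:unif}
\sup_{|z|\le R}\|X^{\eps,z}-X^{\eps,0}\|_{H^{-s}}\longrightarrow0\quad\text{in probability}.
\end{equation}
In this step the constants depend on $R$.

Suppose first that $|f|,|g|\le1$, and let $G^z_i=F_iH$, with $F,H$ as in~\eqref{eq:FH}. By Lemma~\ref{lem:twoscale}, $\la X^{\eps,z},g\ra$ is within $C\sqrt\eps$ of $-\eps^{d/2}\sum_i\la G^z_i,T_L^{\RR^d}e_i\ra^\circ$ in $L^p(\Omega)$. We have $G_i^z=G_i^0(\cdot+z)$, so that $\|G_i^z-G_i^0\|_{L^2}\le CL^{(d-1)/2}$. Applying~\eqref{eq:rough} to the adjoint operator and summing over $r$, we find $\|\la X^{\eps,z}-X^{\eps,0},g\ra\|_p\le C\eps^{1/4}$. Together with~\eqref{eq:twobounds}, this gives
\[
\|X^{\eps,z}-X^{\eps,0}\|_{p,d+1}\le C\eps^{1/4}\|f\|_{L^\infty},\qquad\|X^{\eps,z}-X^{\eps,0}\|_{p,s_0}\le C\eps^{-\delta}\|f\|_{H^{-1}}.
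\]
Interpolating and decomposing $f$ as in Step 2, we obtain for every $p$
\begin{equation}\label{eq:shift}
\|X^{\eps,z}-X^{\eps,0}\|_{p,s}\le C\eps^{\beta/8}\|f\|_{L^2}.
\end{equation}

We now fix $f\in L^2(\cD)$ and claim that, for some $\beta_0>0$, almost surely,
\begin{equation}\label{eq:modulus}
\|u^{\eps,z}-u^{\eps,z'}\|_{L^2}\le C|z-z'|^{\beta_0}\qquad\text{for }|z-z'|\le1 .
\end{equation}
Let $h=\eps(z-z')$. The functions $u_1=u^{\eps,z}$ and $u_2=u^{\eps,z'}(\cdot-h)$ solve equations with the same coefficient, in $\cD$ and $\cD+h$. Their right-hand sides, extended by zero, differ by $O(|h|)$ in $H^{-1}(\RR^d)$. By Meyers' estimate~\cite{Me}, $u_1$ and $u_2$ are bounded in $W^{1,m}$ for some $m>2$.

Let $\eta$ be a cutoff with $|\nabla\eta|\le C/|h|$, equal to $1$ where $\dist(\cdot,\cD^c)\ge3|h|$ and to $0$ where $\dist(\cdot,\cD^c)\le2|h|$. Poincar\'e's inequality in the boundary strip and H\"older's inequality give $\|\nabla((1-\eta)u_j)\|_{L^2}\le C|h|^{1/2-1/m}$. Testing the difference of the equations with $\eta(u_1-u_2)$ gives the same bound for $\nabla(\eta(u_1-u_2))$. Since $\|u_2-u^{\eps,z'}\|_{L^2}\le C|h|$, the claim follows.

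Take a grid of mesh $\eps^n$ in $\{|z|\le R\}$, with $n\beta_0>d/2$. By~\eqref{eq:modulus}, it suffices to prove~\eqref{eq:unif} on this grid. By~\eqref{eq:shift}, the maximum over the grid has $L^p$ norm at most $C\eps^{\beta/8-nd/p}$. This tends to zero when $p$ is large. \qed

\subsection{Proof of Theorem~\ref{th:1d}}\label{sec:1d}

For independent $Y_k$, the hypothesis is Donsker's theorem. Under~\eqref{eq:mix}, Lemma~\ref{lem:sums} holds for $d=1$ with $\cF(x,t)=\cG(B(x,t))$, since its proof only uses Lemma~\ref{lem:fields}(i). It gives the convergence of the finite dimensional distributions. The bound~\eqref{eq:sum1} with $p=4$ gives tightness, by Kolmogorov's criterion.

Let $S(t)=\int_0^t\psi\phi'$. This is a Lipschitz function that interpolates the partial sums of the $Y_k$. We have
\[
W_\eps(x):=\frac1{\sqrt\eps}\int_0^x\psi\big(\phi^{-1}(t/\eps)\big)\,dt=\sqrt\eps\,\Big[S\big(\phi^{-1}(x/\eps)\big)-S\big(\phi^{-1}(0)\big)\Big].
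\]
By the ergodic theorem and monotonicity, $\eps\phi^{-1}(x/\eps)\to x/\alpha$ uniformly on $[0,1]$, almost surely. This limit is deterministic, so the random change of time lemma~\cite[Section~17]{Bi} shows that $W_\eps$ converges in law to $\sigma\alpha^{-1/2}W$ in $C^0([0,1])$.

The flux $A(\phi^{-1}(x/\eps))(u^\eps)'$ equals $m$ plus a constant, which is determined by $u^\eps(1)=0$. Setting $I_\eps(x)=\int_0^xm\,dW_\eps=m(x)W_\eps(x)+\int_0^xfW_\eps$, we find
\[
\frac{u^\eps(x)-u_\star(x)}{\sqrt\eps}=I_\eps(x)-I_\eps(1)\,\frac{x+A^\star\sqrt\eps\,W_\eps(x)}{1+A^\star\sqrt\eps\,W_\eps(1)}.
\]
The result follows from the continuous mapping theorem. \qed

\section{Technical proofs}\label{sec:tech}

\subsection{Proof of Lemmas~\ref{lem:struct} and~\ref{lem:fields}}\label{sec:p-struct}

We start with an inequality in the spirit of~\cite{Br1,BS}. The operator $Y\mapsto\EE[Y|\mathcal B]-\EE Y$ has norm at most $\varrho(\mathcal A,\mathcal B)$ on $L^2(\mathcal A)$, and at most $2$ on $L^\infty(\mathcal A)$. By interpolation, there is $\varrho_p>0$ such that its norm on $L^p(\mathcal A)$ is at most $\frac12$ whenever $\varrho(\mathcal A,\mathcal B)\le\varrho_p$. In that case, for centered $Y\in L^p(\mathcal A)$ and $Y'\in L^p(\mathcal B)$, conditioning $Y-Y'$ on $\mathcal B$ gives $\|Y'\|_p\le\|Y-Y'\|_p+\frac12\|Y\|_p$. Adding the symmetric inequality, we get
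\begin{equation}\label{eq:sep}
\|Y\|_p+\|Y'\|_p\le4\|Y-Y'\|_p .
\end{equation}

\step{Step 1: Construction of $\theta$}

Let $\Theta(y)=\phi(y)-\alpha y$. By stationarity of $\nabla\phi$, the vector $\EE[\phi(y+e_j)-\phi(y)]$ does not depend on $y$. Averaging over $Q$ shows that it equals $\alpha e_j$. The increments of $\Theta$ along $\ZZ^d$ are therefore centered.

Let $\Lambda$ be the open $1$-neighborhood of the first coordinate axis, and let $R$ be an integer. The variables
\[
Y=\Theta(ne_1)-\Theta(0),\qquad Y'=\Theta(ne_1+Re_2)-\Theta(Re_2)
\]
are measurable with respect to $\cG(\Lambda)$ and $\cG(\Lambda+Re_2)$, and $|Y-Y'|\le CR$. Taking $R$ large, depending on $p$, we deduce from~\eqref{eq:sep} that $\|Y\|_p\le C$ uniformly in $n$.

Hence $\theta_n=\frac1n\sum_{k=1}^n(\Theta(0)-\Theta(ke_1))$ is bounded in every $L^p(\Omega)$. Let $\theta_0$ be a weak limit point in $L^2(\Omega)$. It is centered, $\cG(\Lambda)$-measurable, and belongs to every $L^p(\Omega)$. We have
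\[
\theta_n\circ\tau_{e_j}-\theta_n=\Theta(e_j)-\Theta(0)-\frac1n\sum_{k=1}^n\big(\Theta(ke_1+e_j)-\Theta(ke_1)\big).
\]
The last average tends to zero in $L^2(\Omega)$, since its terms are bounded, centered and asymptotically uncorrelated. Thus $\theta_0\circ\tau_{e_j}-\theta_0=\Theta(e_j)-\Theta(0)$. It follows that $\theta(y)=\theta_0+\Theta(y)-\Theta(0)$ is stationary, and we take $Z=\phi(0)-\theta_0$. For $k\in\ZZ^d$ we have $|\alpha k|\ge\EE|\phi(k)-\phi(0)|-C\ge c|k|-C$, so $\alpha$ is invertible. This proves Lemma~\ref{lem:struct}.

\step{Step 2: The $\sigma$-fields $\cF(x,t)$}

By stationarity, $\theta(k)$ is $\cG(k+\Lambda)$-measurable for $k\in\ZZ^d$. Hence $\cF(x,t)\subset\cG(S)$ whenever $S$ is open, connected, and contains $B(x,t)$ and some tube $k+\Lambda$.

In the setting of Lemma~\ref{lem:fields}(i), let $k_i\in\ZZ^d$ be a point nearest to $x_i-(t+R/3)e_2$ if $i\in I$, and to $x_i+(t+R/3)e_2$ if $i\notin I$. Let $S_i$ be the union of $B(x_i,t)$, of $k_i+\Lambda$, and of the $1$-neighborhood of the segment $[x_i,k_i]$. The tubes of the first family run below the rows of cubes and those of the second family run above them. Consecutive rows are at least $R$ apart. Therefore $\bigcup_{i\in I}S_i$ and $\bigcup_{i\notin I}S_i$ are at distance at least $R/3-C$, and (i) holds with $\varrho^\sharp(R)=\varrho^*(R/3-C)$.

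For (ii), let $\Omega_{x,t}=\{\sup_{B(x,2t)}|\theta|\le t\}$. The moment bounds and a union bound give $\PP(\Omega_{x,t}^c)\le Ct^{d-p}$ for every $p$. On $\Omega_{x,t}$, and for $x'\in B(x,t)$, the map $y\mapsto x'-\theta(y)$ sends the closure of $B(x,2t)$ into $B(x,2t)$. By Brouwer's theorem it has a fixed point there, which is $\Phi^{-1}(x')$. So $a=A\circ\Phi^{-1}$ on $B(x,t)$ is determined by $A$ and $\theta$ on $B(x,2t)$. \qed

\subsection{Proof of Lemma~\ref{lem:sums}}\label{sec:p-sums}

\step{Step 1: Moment bounds}

Suppose first that each $X_q$ is centered and $\cF(x_q,t)$-measurable, with $t\ge r$. Split $\cC_r$ into $O((t/r)^d)$ sublattices to which Lemma~\ref{lem:fields}(i) applies with $\varrho^\sharp(R)\le\varrho_p$. On each of them, \eqref{eq:sep} gives $\|\sum X_q\|_p\le4\|\sum\pm X_q\|_p$ for every choice of signs. Averaging over the signs and using the inequalities of Khintchine and Minkowski, then summing over the sublattices, we obtain
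\[
\Big\|\sum_qX_q\Big\|_p\le C(t/r)^{d/2}\Big(\sum_q\|X_q\|_p^2\Big)^{1/2}.
\]
In general, we write $X_q^\circ$ as the telescoping sum of its conditional expectations given $\cF(x_q,2^jr)$, $j\ge0$. The $j$th term is centered and has norm at most $C2^{-jd}N_q^p(X_q)$. Summing over $j$ gives~\eqref{eq:sum1}.

Let $S^2$ be the sum on the right of~\eqref{eq:sum2}. We need to approximate $\sum_qX_q$ by an $\cF(x,t)$-measurable variable, and by~\eqref{eq:sum1} we may assume that $t\ge2\ell$. If $|x_q-x|>t/2$, we replace $X_q$ by $\EE X_q$. By~\eqref{eq:sum1}, the total error is at most $C(\ell/t)^dS$. Otherwise, we replace $X_q$ by $\EE[X_q|\cF(x_q,t/2)]$. The total error is then at most
\[
C(r/t)^d\sum_qN^p_q(X_q)\le C(r/t)^d(\ell/r)^{d/2}S\le C(\ell/t)^dS.
\]
This proves~\eqref{eq:sum2}.

\step{Step 2: Central limit theorem}

We follow the blocking argument of~\cite{Br1}. By Step 1, replacing $X_q$ by $\EE[X_q|\cF(x_q,t)]$ changes the normalized sum by $O(t^{-d/2})$ in $L^2(\Omega)$, uniformly in $\eps$. So we may assume that $X_q$ is $\cF(x_q,t)$-measurable for a fixed $t$.

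Group the cubes into blocks of $n^d$ cubes, and remove from each block a boundary layer of $j=\lfloor\sqrt n\rfloor$ cubes. By~\eqref{eq:sum1}, this changes normalized sums by $O(n^{-1/4})$. For large $n$, Lemma~\ref{lem:fields}(i) applies with $R=j$ to the sums $S_i$ over the trimmed blocks. Comparing $\Var\sum S_i$ with $\Var\sum\pm S_i$ and averaging over the signs, we get
\begin{equation}\label{eq:varadd}
\Var\sum_iS_i=\big(1+O(\varrho^\sharp(j))\big)\sum_i\Var S_i,
\end{equation}
uniformly in the number of blocks. Let $\Sigma_n$ be the covariance form of a block sum, divided by the volume $(nr)^d$. Tiling a large block by blocks of size $n$, we deduce that $\limsup_{n'\to\infty}|\Sigma_{n'}-\Sigma_n|\le C(\varrho^\sharp(j)+n^{-1/4})$. Hence $\Sigma_n$ has a limit $\Sigma$.

Now take $n=\lfloor\beta/\eps\rfloor$ with $\beta>0$ small, and replace $G$ by one of its values on each block. By~\eqref{eq:sum1}, the error tends to zero when $\eps\to0$ and then $\beta\to0$. Only $O(\beta^{-d})$ blocks contribute. The characteristic function of $\eps^{d/2}\sum S_i$ thus differs from the product of the individual ones by $O(\beta^{-d}\varrho^\sharp(j))$, which tends to zero with $\eps$. The variances of the $\eps^{d/2}S_i$ add up to a Riemann sum for $\int\Sigma(G)$, up to $o(1)$. By~\eqref{eq:sum1} with $p=4$, their third absolute moments add up to $O(\beta^{d/2})$. A Taylor expansion of the characteristic functions gives the convergence in law, and~\eqref{eq:varadd} gives that of the variance. \qed

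\subsection{Proof of Lemma~\ref{lem:basic}}\label{sec:p-basic}

(i) By approximation, we may assume that $\psi$ is bounded and that the data have compact support. We test the equation with $e^{2\psi}w$. On $q\in\cC_r$ we have $e^{2\psi}=e^{2\psi(x_q)}(1+O(\mu))$, hence
\[
\int_qe^{2\psi}w\,P_rw\ge e^{2\psi(x_q)}\int_q\big((w)_q^2-C\mu w^2\big).
\]
Moreover $\int_qw^2\le\int_q(w)_q^2+Cr^2\int_q|\nabla w|^2$. For small $\mu$, all error terms can be absorbed. If $V=U$ and $r=L$, the weight is comparable to a constant on $U$, and we use Poincar\'e's inequality in $U$.

\medskip

(ii) By (i), $F+\nabla w_r[F]$ is controlled in $L^2(\gamma_{x,r}^3\,dy)$, and $H+\nabla w_r^*[H]$ is controlled in $L^2(\gamma_{x,r}^{-4}\,dy)$. The first fact gives the bound on $|X|$.

Let $a'$ equal $a$ on $B(x,t)$ when $\Omega_{x,t}$ occurs, and $A^\star$ in all other cases. The corresponding variable $X'$ is $\cF(x,2t)$-measurable. Testing the equation for $w_r[F]-w_r'[F]$ with $w_r^*[H]$ gives
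\[
X-X'=r^{-d}\big\la H+\nabla w_r^*[H],(a-a')(F+\nabla w'_r[F])\big\ra .
\]
Hence $|X-X'|\le Ce^{-\mu t/(2r)}[F]_{x,r}$ on $\Omega_{x,t}$. We conclude with Lemma~\ref{lem:fields}(ii).

\medskip

(iii) Let $t=\dist(x,\partial U)$. By (i), we may assume that $t/r$ is large. Let $\eta$ be a cutoff equal to $1$ for $|y-x|\le t/2$ and to $0$ for $|y-x|\ge t/2+r$, with $|\nabla\eta|\le C/r$. On the support of $\eta$, the function $v$ solves the homogeneous equation. Therefore, in $\RR^d$,
\[
-\Div(a\nabla(\eta v))+\cM_r(\eta v)=-\Div(va\nabla\eta)-\nabla\eta\cdot a\nabla v+\cM_r(\eta v)-\eta\cM_rv.
\]
The right-hand side is supported within distance $Cr$ of the sphere $|y-x|=t/2$. There, $v$ is controlled by (i) with the weight $\gamma_{x,r}^3$. Applying (i) to $\eta v$ with the weight $\gamma_{x,r}^8$ gives the claim.

\medskip

(iv) Let $v\in H_0^1(V)$ solve $-\Div((A^\star)^T\nabla v)+\cM_rv=h$. Since $w=w_r[F]$ solves $-\Div(A^\star\nabla w)+\cM_rw=\Div(T_rF)$, the identity holds with $\Psi=-r^{-1}\nabla v$. By (i) with the weight $\gamma_{x,r}^{-8}$,
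\[
r^{-2-d/2}\|v\|_{L^2(B(y,2r))}+\|h-\cM_rv\|_{L^\infty(B(y,2r))}\le C\gamma_{x,r}(y)^4.
\]
The local $W^{2,m}$ estimates up to the boundary, with $m=4d$, now give $|\Psi|_{y,r}\le C\gamma_{x,r}(y)^4$. When $V=U$ they are uniform, because $r\le L$. \qed

\subsection{Proof of Lemma~\ref{lem:main}: the fluctuation bound}\label{sec:p-fluct}

\step{Step 1: Smallness with high probability}

We show that, for all $\kappa>0$, $p$ and $K$, and every pair admissible at $(x,r)$, the variable $X=r^{-d}\la H,T_rF\ra$ satisfies
\begin{equation}\label{eq:small}
\big\|(|X|-\kappa)_+\big\|_p\le C_{\kappa,K}\,r^{-K}.
\end{equation}
Let $k\le r$ be a power of two. For $q\in\cC_k$, set
\[
\cE_q=\sup\Big\{|(b\nabla v)_q|:\ \Div(a\nabla v)=0\text{ in }q,\ (|\nabla v|^2)_q\le1\Big\}.
\]
This variable is bounded and depends only on $a|_q$, so $N_q^p(\cE_q^2)\le C$ by Lemma~\ref{lem:fields}(ii). Its law depends only on $k$. By~\eqref{eq:Hconv} and weak compactness, $\EE\,\cE_q^2\to0$ as $k\to\infty$.

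Let $w=w_r[F]$, and let $q\subset V$ be a cube that does not meet $\partial U$. The function $v(y)=F(x_q)\cdot y+w(y)$ solves $-\Div(a\nabla v)=\Div(b(F-F(x_q)))-\cM_rw$ in $q$. Subtracting the solution of this equation in $H_0^1(q)$, we obtain
\[
|(T_rF)_q|\le C\big(\cE_q+(k/r)^{3/4}\big)D_q,\qquad D_q^2=|F|_{x_q,r}^2+\big(|\nabla w|^2+r^{-2}|P_rw|^2\big)_q .
\]
With $\gamma_q=\gamma_{x,r}(x_q)$, Lemma~\ref{lem:basic}(i) gives $(k/r)^d\sum_q\gamma_q^3D_q^2\le C$. On such a cube we also have $|H-H(x_q)|\le C(k/r)^{3/4}\gamma_q^4$. By~\eqref{eq:count} and the Cauchy--Schwarz inequality, the cubes meeting $\partial U$ contribute at most $C(k/r)^{1/2}$ to $X$. Altogether,
\[
|X|\le C(k/r)^{1/2}+CS^{1/2},\qquad S=(k/r)^d\sum_{q\in\cC_k}\gamma_q^5\,\cE_q^2 .
\]
Fix $k$ so that $\EE S$ is much smaller than $\kappa^2$. By~\eqref{eq:sum1}, $\|S^\circ\|_m\le C_m(k/r)^{d/2}$ for every $m$. Since $X$ is bounded, \eqref{eq:small} follows from Markov's inequality.

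\step{Step 2: Admissible pairs}

Let $s_\ell$ be the supremum of $N^p_{x,\ell}(\ell^{-d}\la H,T_\ell F\ra)$ over all $U$, $V$ and $x$, all pairs admissible at $(x,\ell)$, and both $a$ and $a^T$. It is finite by Lemma~\ref{lem:basic}(ii).

Take such a pair, $1\le r<\ell$ and $q\in\cC_r$. In view of~\eqref{eq:factors} and~\eqref{eq:weights}, we apply~\eqref{eq:prod} with $\kappa_1=C\kappa\gamma_q^{-1}$ and $\kappa_2=C\kappa\gamma_q^2$. Its last two terms are bounded by~\eqref{eq:small} and Lemma~\ref{lem:basic}(ii). We get
\[
N_q^p\big(\zeta_q[F]\xi_q[H]\big)\le\big(C\kappa(s_r+s_{2r})+C_\kappa r^{-d}\big)\gamma_q,
\]
where $C$ does not depend on $\kappa$. By~\eqref{eq:incr} and~\eqref{eq:sum2},
\[
N^p_{x,\ell}\big(\ell^{-d}\la H,\Delta_rF\ra\big)\le(r/\ell)^{d/2}\big(C\kappa(s_r+s_{2r})+C_\kappa r^{-d}\big).
\]
By~\eqref{eq:base} and~\eqref{eq:sum2}, the term $T_1$ contributes at most $C\ell^{-d/2}$. Hence $S_\ell=\ell^{d/2}s_\ell$ satisfies
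\[
S_\ell\le C_\kappa+C\kappa\sum_{r\le\ell}S_r .
\]
If $C\kappa\le\frac12$, induction gives $S_{2^n}\le2C_\kappa(1+2C\kappa)^n$. Since $\kappa$ is arbitrarily small, $s_\ell\le C\ell^{-d/2+\delta}$ for every $\delta>0$.

\step{Step 3: General fields $F$}

Define $s'_\ell$ like $s_\ell$, with the condition $[F]_{x,\ell}\le1$ in place of $\{F\}_{x,\ell}\le1$. We now apply~\eqref{eq:prod} with $\kappa_2=C\kappa\gamma_q^2$ and $\kappa_1=C[F]_{x_q,2r}$, which bounds $|\zeta_q[F]|$ almost surely. This gives
\[
N_q^p\big(\zeta_q[F]\xi_q[H]\big)\le\big(Cs_r+C\kappa s'_{2r}+C_\kappa r^{-d}\big)\gamma_q^2\,[F]_{x_q,2r}.
\]
For $2r\le\ell$ and every $y$, we have
\[
\sum_{q\in\cC_r}\Big(1+\frac{|x_q-x|}\ell\Big)^{2d}\gamma_q^4\,\gamma_{x_q,2r}(y)^3\le C\gamma_{x,\ell}(y)^3.
\]
Indeed, $\gamma_q^3\gamma_{x_q,\ell}(y)^3\le\gamma_{x,\ell}(y)^3$. What remains is summable thanks to the factor $\gamma_q$ if $2r=\ell$, and thanks to the factor $\gamma_{x_q,4r}(y)^3$ if $4r\le\ell$. Therefore
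\[
\sum_{q\in\cC_r}\Big(1+\frac{|x_q-x|}\ell\Big)^{2d}\gamma_q^4\,[F]^2_{x_q,2r}\le C(\ell/r)^d[F]^2_{x,\ell}.
\]
The term $T_1$ is treated in the same way, using~\eqref{eq:base}. By~\eqref{eq:sum2} and Step 2, $S'_\ell=\ell^{d/2}s'_\ell$ satisfies $S'_\ell\le C_\kappa\ell^\delta+C\kappa\sum_{r\le\ell}S'_r$. For small $\kappa$ this gives $S'_\ell\le C\ell^{2\delta}$, which proves~\eqref{eq:fluct}. \qed

\subsection{Proof of Lemma~\ref{lem:main} (the size bound) and of Lemma~\ref{lem:twoscale}}\label{sec:p-size}

In this section and the next, objects without a superscript refer to $\RR^d$. Fix $p$. Let $m_r$ and $s_r$ be the suprema of $\|X\|_{2p}$ and $N^{2p}_{x,r}(X)$, where $X=r^{-d}\la H,T^V_rF\ra$, over the same set as in Step 2 above. We know that $s_r\le Cr^{-d/2+\delta}$ by~\eqref{eq:fluct}, and that $m_r\to0$ by~\eqref{eq:small}. We write $\overline m_r=m_r+m_{2r}$ and $\overline s_r=s_r+s_{2r}$.

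\step{Step 1: Freezing $F$ at each scale}

Let $(F,H)$ be admissible at $(x,\ell)$, and let $\beta\in(0,1)$. We claim that
\begin{equation}\label{eq:freeze}
\la H,T^V_\ell F\ra-\sum_i\la F_iH,T_\ell e_i\ra=\sum_{q\in\cC_1}Y_q^0-\sum_{1\le r<\ell}r^d\sum_{q\in\cC_r}Y_q,
\end{equation}
where, setting $\eta_q=(r/\ell)^{3/4}+e^{-c\dist(x_q,\partial U)/r}$ for $q\in\cC_r$, with $c=c(\beta)$ small,
\begin{equation}\label{eq:Y}
|Y_q^0|+N^p_q(Y_q^0)\le C\gamma_q\eta_q,\qquad\EE|Y_q|\le C\overline m_r^{\,2-\beta}\gamma_q\eta_q,\qquad N_q^p(Y_q)\le C(\overline m_r\overline s_r)^{1-\beta}\gamma_q\eta_q .
\end{equation}
By~\eqref{eq:incr} and~\eqref{eq:base}, the identity~\eqref{eq:freeze} holds with
\[
Y_q=\zeta_q^V[F]\,\xi_q^V[H]-\sum_i\zeta_q[e_i]\,\xi_q[F_iH],\qquad Y_q^0=\la\mathbf 1_qH,T_1^VF\ra-\sum_i\la\mathbf 1_qF_iH,T_1e_i\ra.
\]
If $16r>\ell$, then $\eta_q\ge c$ and we bound each term separately, using~\eqref{eq:prod}, \eqref{eq:weights} and $\{F_iH\}_{x_q,r}\le C\gamma_q^2$.

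Suppose that $16r\le\ell$, and let $\widetilde F=F-F(x_q)$. By linearity,
\begin{equation}\label{eq:Ysplit}
Y_q=\big(\zeta_q^V[F]-\zeta_q[F]\big)\xi_q^V[H]+\zeta_q[F]\big(\xi_q^V[H]-\xi_q[H]\big)+\zeta_q[\widetilde F]\,\xi_q[H]-\sum_i\zeta_q[e_i]\,\xi_q[\widetilde F_iH].
\end{equation}
We have
\[
\{\widetilde F\}_{x_q,2r}\le C\gamma_q^{-1}\eta_q,\qquad\{\widetilde F_iH\}_{x_q,r}\le C\gamma_q^2\eta_q.
\]
To see this, consider the supremum over $y$ that defines these norms. If $|y-x_q|+Cr<\dist(x_q,\partial U)$, H\"older continuity gives a factor $(r/\ell)^{3/4}$, times a power of $1+|y-x_q|/r$. For the other $y$, the weight gives the exponential term in $\eta_q$. In both cases the variation of $\gamma_{x,\ell}$ between $x_q$ and $y$ is absorbed by the weight, since $16r\le\ell$. The last two terms of~\eqref{eq:Ysplit} thus satisfy~\eqref{eq:Y}, by~\eqref{eq:prod} with $\kappa_1=\kappa_2=0$.

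Now let $D$ be one of the variables $\gamma_q(\zeta_q^V[F]-\zeta_q[F])$ and $\gamma_q^{-2}(\xi_q^V[H]-\xi_q[H])$, and let $t=\dist(x_q,\partial U)/r$. We have $\|D\|_{2p}\le C\overline m_r$ and $N_q^{2p}(D)\le C\overline s_r$. On the other hand, $|D|\le Ce^{-ct}$ by Lemma~\ref{lem:basic}(iii). Taking the geometric mean of this bound and of the locality bound in Lemma~\ref{lem:basic}(ii) gives $N_q^{2p}(D)\le Ce^{-ct/2}$. Hence
\[
\|D\|_{2p}\le C\overline m_r^{\,1-\beta}\eta_q,\qquad N_q^{2p}(D)\le C\overline s_r^{\,1-\beta}\eta_q,
\]
and the first two terms of~\eqref{eq:Ysplit} also satisfy~\eqref{eq:Y}. The same arguments apply to
\[
Y_q^0=\la\mathbf 1_qH,(T_1^V-T_1)F\ra+\la\mathbf 1_qH,T_1\widetilde F\ra-\sum_i\la\mathbf 1_q\widetilde F_iH,T_1e_i\ra .
\]
This proves the claim. We also note that, by~\eqref{eq:count},
\begin{equation}\label{eq:etasum}
\sum_{q\in\cC_r}\gamma_q\eta_q\le C(\ell/r)^{d-3/4},\qquad\sum_{q\in\cC_r}\gamma_q^2\eta_q^2\le C(\ell/r)^{d-1}.
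\end{equation}

\step{Step 2: Constant fields on the whole space}

Let $e=e_i$, $\chi=\chi^i$ and $\chi_r=w_r[e]$. The function $\chi_r$ is stationary under the shifts in $r\ZZ^d$, and $\cM_r\chi_r=\Div j_r$ with $j_r=a(e+\nabla\chi_r)$. Taking the expectation and integrating over a period, we find $\EE(\chi_r)_q=0$ for $q\in\cC_r$. By Lemma~\ref{lem:basic}(iv) and~\eqref{eq:fluct},
\begin{equation}\label{eq:chi}
\big\|r^{-1}(\chi_r)_q\big\|_p\le Cr^{-d/2+\delta}.
\end{equation}
For fields that are stationary under some lattice $r\ZZ^d$, let $\overline\EE$ denote the expectation of the average over a period, and let $\tn G\tn^2=\overline\EE|G|^2$. The difference $\chi_{2r}-\chi_r$ solves the equation at scale $2r$ with right-hand side $(\cM_r-\cM_{2r})\chi_r$. Lemma~\ref{lem:basic}(i) and~\eqref{eq:chi} thus give $\tn\nabla\chi_{2r}-\nabla\chi_r\tn\le Cr^{-d/2+\delta}$.

We check that $\tn\nabla\chi_r-\nabla\chi\tn\to0$. Since $j=a(e+\nabla\chi)$ is divergence free, $\overline\EE[j\cdot(\nabla\chi-\nabla\chi_r)]=0$. The equation for $\chi_r$ gives $\overline\EE[j_r\cdot\nabla\chi_r]\le0$. It also gives $\overline\EE[j_r\cdot\nabla\psi]=-\overline\EE[\psi\cM_r\chi_r]=O(1/r)$ for each stationary $\psi\in L^2(\Omega;H^1(Q))$. Therefore
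\[
a_-\tn\nabla\chi-\nabla\chi_r\tn^2\le\overline\EE[(j-j_r)\cdot(\nabla\chi-\nabla\chi_r)]\le C\tn\nabla\chi-\nabla\psi\tn+C_\psi/r,
\]
and $\tn\nabla\chi-\nabla\psi\tn$ can be made arbitrarily small. Summing the increments and using $d\ge2$, we conclude that
\begin{equation}\label{eq:TXi}
\tn T_\ell e-\Xi e\tn\le C\ell^{-d/2+\delta}\le C\ell^{-3/4}.
\end{equation}

\step{Step 3: Proof of~\eqref{eq:size}}

Let $(F,H)$ be admissible at $(x,\ell)$. The field $\EE\,\Xi$ is $\ZZ^d$-periodic, locally square integrable, and has mean zero. By H\"older continuity and~\eqref{eq:count},
\[
|\la F_iH,\EE\,\Xi e_i\ra|=|\la F_iH-P_1(F_iH),\EE\,\Xi e_i\ra|\le C\ell^{d-3/4}.
\]
By~\eqref{eq:TXi}, the same bound holds with $T_\ell e_i$ in place of $\Xi e_i$. We now take the expectation of~\eqref{eq:freeze}, and use~\eqref{eq:Y} with $\beta=\frac12$ and~\eqref{eq:etasum}. Adding the fluctuation bound $s_\ell\le C\ell^{-3/4}$, we obtain
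\[
m_\ell\le C\ell^{-3/4}+C\sum_{r<\ell}(r/\ell)^{3/4}\,\overline m_r^{\,3/2}.
\]
Thus $n_\ell=\ell^{2/3}m_\ell$ satisfies
\[
n_\ell\le C+C\sum_{r<\ell}(r/\ell)^{1/12}\,\overline m_r^{\,1/2}(n_r+n_{2r}).
\]
Since $\overline m_r\to0$, there is $r_0$ such that the terms with $r\ge r_0$ contribute at most $\frac12\max_{r\le\ell}n_r$. The other terms are bounded. Hence $n_\ell$ is bounded, which is~\eqref{eq:size}.

\step{Step 4: Proof of Lemma~\ref{lem:twoscale}}

We apply~\eqref{eq:sum1} to each sum over $q$ in~\eqref{eq:freeze}. By~\eqref{eq:Y} and~\eqref{eq:etasum}, the norm to be estimated is at most
\[
C\ell^{(d-1)/2}\Big(1+\sum_{r\ge1}r^{(d+1)/2}\,r^{-(1-\beta)(2/3+d/2-\delta)}\Big).
\]
Since $2/3>1/2$, the series converges when $\beta$ and $\delta$ are small. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}\label{sec:p-tail}

Fix $x\in U$. For $r\ge L$, let $y_r$ be the supremum of $\|\la G,T_rF\ra\|_{2p}$ over all $F$ with $\{F\}_{x,r}\le1$. Since $G/C$ is a test field at $(x,L)$, \eqref{eq:size} gives $y_L\le CL^{d-2/3}$.

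\step{Step 1: The bound on $y_L$ persists at larger scales}

Let $\{F\}_{x,2r}\le1$, which implies $\{F\}_{x,r}\le1$, and let $\gamma_q=\gamma_{x,2r}(x_q)$. By~\eqref{eq:incr} and~\eqref{eq:factors},
\[
\la G,\Delta_rF\ra=-\sum_{q\in\cC_r}\zeta_q[F]\,\la G,T_r\Psi_q\ra,\qquad\{F\}_{x_q,2r}\le\gamma_q^{-1},\qquad\{\Psi_q\}_{x,r}\le C\gamma_q^2 .
\]
Since~\eqref{eq:size} holds for all moments, $|\zeta_q[F]|\le r^{-1/2}\gamma_q^{-1}$ outside an event of probability $O(r^{-K})$, for every $K$. On that event we use the almost sure bound $|\zeta_q[F]\la G,T_r\Psi_q\ra|\le Cr^d\gamma_q$ from Lemma~\ref{lem:basic}(ii). This gives
\[
y_{2r}\le(1+Cr^{-1/2})y_r+Cr^{-1},
\]
and therefore $y_r\le CL^{d-2/3}$ for all $r\ge L$.

\step{Step 2: Summation over the scales}

With $e=e_i$, the second identity in~\eqref{eq:incr0} reads
\[
\la G,\Delta_re\ra=-\sum_{q\in\cC_r}r\big((\cM_r-\cM_{2r})\chi_r\big)_q\ r^{d-1}\big(w_{2r}^*[G]\big)_q .
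\]
By~\eqref{eq:chi}, the first factor has $L^{2p}$ norm at most $Cr^{-d/2+\delta}$. By Lemma~\ref{lem:basic}(iv), the second equals $\la G,T_{2r}\Psi\ra$ for some $\Psi$ with $\{\Psi\}_{x,2r}\le C\gamma_q$. Its $L^{2p}$ norm is thus at most $C\gamma_qy_{2r}$. Summing over $q$ and over the scales, we obtain for all $r\ge L$
\begin{equation}\label{eq:tailsum}
\|\la G,T_re-T_Le\ra\|_p\le CL^{d/2-2/3+\delta}\le CL^{(d-1)/2}.
\end{equation}

It remains to let $r\to\infty$. The bound~\eqref{eq:tailsum} holds with the same constant for every translate $G_n=G(\cdot-n)$, $n\in L\ZZ^d$. The law of $\la G_n,\Xi e-T_Le\ra$ does not depend on $n$. Moreover, the average of $\|\la G_n,\Xi e-T_re\ra\|_2^2$ over $n\in L\ZZ^d\cap[0,r)^d$ is at most $C_L\tn\Xi e-T_re\tn^2$, which tends to zero by~\eqref{eq:TXi}. We can thus choose $n=n(r)$ such that $\la G_n,T_re-T_Le\ra$ converges in law to $\la G,\Xi e-T_Le\ra$. The lemma follows from~\eqref{eq:tailsum} and Fatou's lemma. \qed

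\end{document}
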